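\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{question}[propo]{Question}
\newtheorem*{theor*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\kI}{\mathrm{I}}
\newcommand{\kII}{\mathrm{II}}
\newcommand{\kIII}{\mathrm{III}}
\newcommand{\df}[1]{\textbf{#1}}

\title{Friezes on rhomb tilings and local rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every tiling of the plane by rhombs carries a frieze pattern, and that finitely many labels suffice if the edges have finitely many directions. For the Penrose, the Godr\`eche-Lan\c{c}on-Billard, and the Ammann-Beenker tilings we determine all possible numbers of labels. Moreover, we construct a frieze on the Ammann-Beenker tilings in which each label is determined by a bounded neighbourhood of its vertex, and we prove that no such rule is invariant under rotations. This answers questions of Frettl\"oh and Maz\'a\v{c}.
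\end{abstract}

\maketitle

\section{Introduction}

The entries of a classical frieze pattern \cite{Cox71}, \cite{CC73} sit on the vertices of a periodic grid of rhombs. If a rhomb has the entries $a,d$ on one diagonal and $b,c$ on the other, then they satisfy the \df{diamond rule} $bc-ad=1$.
Frettl\"oh and Maz\'a\v{c} \cite{FM26} proposed to replace the grid by an aperiodic rhomb tiling and to look for positive integers on its vertices that obey the same rule.
Such a tiling has no horizontal direction, so one also has to mark in each tile the diagonal which plays the role of $a,d$. In \cite{FM26} the marking is chosen together with the labels, and we do the same. Two examples were known so far:

\begin{theor*}[{\cite[Thm.\ 2.1 and Thm.\ 3.1]{FM26}}]
There is a frieze with four labels on each Penrose tiling, and a frieze with three labels on each Godr\`eche-Lan\c{c}on-Billard tiling.
\end{theor*}

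The first frieze is de Bruijn's index function \cite{dB81}, the second one comes from the supertiles of a substitution \cite{GL92}. Both constructions depend on special features of the tiling, and the following questions are left open in \cite[Sec.\ 4]{FM26}. Does every aperiodic rhomb tiling carry a frieze, or else what is required of it? Is there a frieze on the Ammann-Beenker tiling, where the authors looked for one without success? Are other numbers of labels possible in the two examples? What happens for periodic tilings other than the grid?

It turns out that nothing is required of the tiling:

\begin{theor*}[Thm.\ \ref{thm:exist} and Thm.\ \ref{thm:labels}]
Let $\TT$ be a rhomb tiling.
\begin{enumerate}
\item There is a frieze on $\TT$. If $\TT$ is periodic, then there is a periodic one.
\item If the edges of $\TT$ have $n<\infty$ directions, then for each integer $k\ge (n+1)/2$ there is a frieze on $\TT$ whose set of labels is $\{1,\ldots,k\}$.
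\end{enumerate}
\end{theor*}

The proof is short. It combines the identity $m^2-(m-1)(m+1)=1$, on which the examples in \cite{FM26} are based, with the integer coordinates of the vertices that go back to de Bruijn. For the three tilings mentioned above we obtain the complete list of possibilities:

\begin{theor*}[Cor.\ \ref{cor:penrose} and Thm.\ \ref{thm:two}]
A Penrose tiling or a Godr\`eche-Lan\c{c}on-Billard tiling has a frieze with exactly $k$ labels if and only if $k\ge 2$.
An Ammann-Beenker tiling has a frieze with exactly $k$ labels if and only if $k\ge 3$.
\end{theor*}

However, the two friezes of \cite{FM26} have a further property which our general construction does not provide: they are \df{local}, i.e.\ the label of a vertex can be read off from the tiles within a fixed distance. It is natural to ask for the same in the case of the Ammann-Beenker tiling. This problem is harder, and its answer depends on whether the rule may distinguish a patch from a rotated copy (see Section \ref{sec:local} for the definitions):

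\begin{theor*}[Prop.\ \ref{prop:halfturn} and Thm.\ \ref{thm:local}]
Every Ammann-Beenker tiling has a local frieze with labels in $\{1,2,3,4,5,12\}$.
It has no frieze given by a local rule which is invariant under the rotation by $\pi$.
\end{theor*}

In particular, one cannot find a frieze on this tiling by assigning labels to congruence classes of vertex neighbourhoods, however large they are.

For tilings with infinitely many edge directions, our friezes may be unbounded. We do not know whether this can be avoided:

\begin{question}
Does every rhomb tiling carry a frieze with finitely many labels?
\end{question}

\section{Rhomb tilings and coordinates}

A \df{rhomb tiling} is a locally finite edge-to-edge tiling $\TT$ of $\RR^2$ by rhombs, where squares are allowed. All edges then have the same length. We write $\VV$ for the set of vertices, and we call $\TT$ \df{periodic} if it is invariant under a lattice of translations.

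\begin{defin}
A \df{frieze} on $\TT$ is a map $f:\VV\rightarrow\ZZ_{>0}$ such that
\begin{equation}\label{eq:diamond}
f(v_1)f(v_3)-f(v_2)f(v_4)=\pm 1
\end{equation}
for each tile with vertices $v_1,v_2,v_3,v_4$ in cyclic order. The values of $f$ are its \df{labels}.
\end{defin}

If we mark in each tile the diagonal with the smaller product, then \eqref{eq:diamond} becomes the diamond rule $bc-ad=1$. A frieze cannot be constant on a tile, so it has at least two labels.

\begin{lemma}\label{lem:two}
If a frieze has exactly two labels, then each tile has one vertex with label $2$ and three vertices with label $1$.
\end{lemma}
\begin{proof}
Two squares of positive integers never differ by $1$. Hence in each tile, one of the two labels occurs on both diagonals. It divides the left side of \eqref{eq:diamond} and is thus equal to $1$. The labels of the remaining two vertices then differ by $1$, so they are $1$ and $2$.
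\end{proof}

The marking cannot be prescribed arbitrarily, not even on the usual grid:

\begin{examp}
In the square grid with vertex set $\ZZ^2$, mark the descending diagonal in the squares with lower left corner in $(2\ZZ)^2$ and the ascending diagonal in all other squares. Each vertex then lies on an odd number of marked diagonals.

Assume that there is a frieze with this marking. Let $m$ be the label of a vertex and $a_1,\ldots,a_4$ be the labels of its neighbours in cyclic order. Modulo $m$, the product $a_ia_{i+1}$ is $1$ if the vertex lies on the marked diagonal of the corresponding square, and $-1$ otherwise. Thus
$(a_1a_2)(a_3a_4)=(a_2a_3)(a_4a_1)$
gives $1\equiv -1 \pmod m$, and all labels are in $\{1,2\}$. But by Lemma \ref{lem:two}, a vertex with label $2$ lies on no marked diagonal, a contradiction.
\end{examp}

Let $\Delta$ be the set of directions of the edges of $\TT$, where opposite directions are identified. For each $\delta\in\Delta$ choose an edge vector $u_\delta$ with this direction, and fix a vertex $v_0$. The following coordinates are well known, see \cite{dB81} for the case of Penrose tilings.

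\begin{lemma}\label{lem:coord}
For each $\delta\in\Delta$ there is a unique map $c_\delta:\VV\rightarrow\ZZ$ with $c_\delta(v_0)=0$ which increases by $1$ along each edge from a vertex $v$ to $v+u_\delta$ and is constant along the edges of all other directions. For each $v\in\VV$, only finitely many $c_\delta(v)$ are nonzero, and
\[ v=v_0+\sum_{\delta\in\Delta} c_\delta(v)\,u_\delta. \]
\end{lemma}
\begin{proof}
The prescribed increments cancel on opposite sides of a tile. Since the plane is simply connected, they add up to $0$ along every closed edge path. So we may define $c_\delta(v)$ by following any edge path from $v_0$ to $v$, and this path also yields the last two claims.
\end{proof}

\section{Friezes and height functions}

\begin{defin}
A \df{height function} on $\TT$ is a map $h:\VV\rightarrow\ZZ$ such that for each tile there is an $m\in\ZZ$ for which $h$ takes the values $m,m$ on one diagonal and $m-1,m+1$ on the other.
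\end{defin}

A height function changes by $\pm1$ along each edge. Its set of values is therefore an interval in $\ZZ$.

\begin{lemma}\label{lem:height}
For each $\delta\in\Delta$ let $\varphi_\delta:\ZZ\rightarrow\ZZ$ be a map with $\varphi_\delta(0)=0$ and
$|\varphi_\delta(t+1)-\varphi_\delta(t)|=1$ for all $t$. Then
\[ h(v):=\sum_{\delta\in\Delta}\varphi_\delta(c_\delta(v)) \]
is a height function.
\end{lemma}
\begin{proof}
The sum is finite by Lemma \ref{lem:coord}. At the vertices $v$, $v+u_\delta$, $v+u_\delta+u_{\delta'}$, $v+u_{\delta'}$ of a tile, $h$ takes the values
\[ a,\quad a+\sigma,\quad a+\sigma+\sigma',\quad a+\sigma' \]
for some $a\in\ZZ$ and $\sigma,\sigma'\in\{\pm1\}$. Take $m=a+\sigma$ if $\sigma=\sigma'$, and $m=a$ otherwise.
\end{proof}

Height functions need not be positive. We fold them with the sequence $\ldots,3,2,1,1,2,3,\ldots$, that is, with
\[ \ell:\ZZ\rightarrow\ZZ_{>0},\quad \ell(m):=\max(m,1-m). \]

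\begin{lemma}\label{lem:fold}
If $h$ is a height function, then $\ell\circ h$ is a frieze. If $h$ takes exactly $s<\infty$ values, then for each integer $k$ with $s/2\le k\le s$ there is a frieze whose set of labels is $\{1,\ldots,k\}$.
\end{lemma}
\begin{proof}
The number $\ell(m)^2-\ell(m-1)\ell(m+1)$ is $-1$ for $m\in\{0,1\}$ and $1$ for all other $m$. This proves the first claim. For the second one, add a constant to $h$ such that its values become $k-s+1,\ldots,k$. This interval contains $1,\ldots,k$, and $\ell$ maps its other elements to numbers which are at most $s-k\le k$.
\end{proof}

\begin{theor}\label{thm:exist}
Every rhomb tiling carries a frieze. If the tiling is invariant under a lattice $\Lambda$, then there is a frieze which is invariant under $2\Lambda$.
\end{theor}
\begin{proof}
Let $\varphi_\delta(t)\in\{0,1\}$ be the remainder of $t$ modulo $2$ for all $\delta$, and apply Lemmas \ref{lem:height} and \ref{lem:fold}. If the translation by $w$ preserves the tiling, then $c_\delta(v+w)-c_\delta(v)$ does not change along edges and is thus independent of $v$. Hence $c_\delta(v+2w)\equiv c_\delta(v)\pmod 2$, and the frieze is invariant under $2w$.
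\end{proof}

\begin{theor}\label{thm:labels}
Let $\TT$ be a rhomb tiling with $n=|\Delta|<\infty$, and let $k\ge (n+1)/2$ be an integer. Then there is a frieze on $\TT$ whose set of labels is $\{1,\ldots,k\}$.
\end{theor}
\begin{proof}
Since $\VV$ is infinite, Lemma \ref{lem:coord} shows that $c_\gamma$ is unbounded for some $\gamma\in\Delta$. For $r\ge0$ let
\[ \psi_r(t):=\begin{cases} |t| & |t|\le r,\\ r+\big((|t|-r) \bmod 2\big) & |t|>r, \end{cases}
\qquad
h_r:=\psi_r\circ c_\gamma+\sum_{\delta\ne\gamma}\psi_0\circ c_\delta . \]
By Lemma \ref{lem:height}, each $h_r$ is a height function. It is bounded and has the minimum $h_r(v_0)=0$. Let $s_r$ be the number of its values. Then $s_0\le n+1$, and $s_{r+1}\le s_r+2$ because $\psi_{r+1}-\psi_r$ takes only the values $0$ and $2$. Moreover, the $s_r$ are unbounded by the choice of $\gamma$.

Let $r$ be minimal with $s_r\ge k$. If $r=0$ then $s_r\le n+1\le 2k$, and otherwise $s_r\le s_{r-1}+2\le k+1\le 2k$. In both cases Lemma \ref{lem:fold} applies.
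\end{proof}

\begin{corol}\label{cor:penrose}
A Penrose tiling or a Godr\`eche-Lan\c{c}on-Billard tiling has a frieze with exactly $k$ labels if and only if $k\ge2$.
\end{corol}
\begin{proof}
All angles in these tilings are multiples of $\pi/5$, so $n\le 5$ and Theorem \ref{thm:labels} covers $k\ge3$. The friezes constructed in \cite[Sec.\ 2 and 3]{FM26} are height functions with four and three values respectively. Thus Lemma \ref{lem:fold} gives $k=2$.
\end{proof}

\begin{examp}
On a Penrose tiling, replacing the indices $1,2,3,4$ by $2,1,1,2$ or by $1,1,2,3$ yields friezes with two and with three labels.
\end{examp}

\begin{remar}
The markings of the friezes in Corollary \ref{cor:penrose} differ in general from those in \cite{FM26}. We make no claim about the friezes which belong to one fixed marking.
\end{remar}

\section{Ammann-Beenker tilings}\label{sec:ab}

We recall the substitution for these tilings \cite{Bee82}, \cite{AGS92}, \cite[Sec.\ 6.1]{BG13}, in a form which keeps track of the vertices.

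\begin{defin}
An \df{arrowed tiling} is a rhomb tiling by squares and by rhombs with angle $\pi/4$, with edge directions $j\pi/4$, $j\in\ZZ$, in which each edge is directed from a \df{tail} to a \df{head} such that:
\begin{enumerate}
\item In each rhomb, the edges point from the acute vertices $P,P'$ to the obtuse vertices $Q,Q'$.
\item The vertices of each square can be named $U,O,V,O'$ such that the edges are $U\rightarrow O\rightarrow V$ and $U\rightarrow O'\rightarrow V$.
\end{enumerate}
From now on the word rhomb excludes the squares. We call both $O$ and $O'$ the $O$-corners of a square, and every statement about $O$ also applies to $O'$.
\end{defin}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.55, every node/.style={font=\scriptsize, inner sep=1.5pt}]
\draw[dashed] (0,0)--(2.414,0)--(4.121,1.707)--(1.707,1.707)--cycle;
\draw (0,0)--(1,0)--(1.707,0.707)--(0.707,0.707)--cycle;
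\draw (4.121,1.707)--(3.121,1.707)--(2.414,1)--(3.414,1)--cycle;
\draw (2.414,0)--(2.414,1)--(1.707,1.707)--(1.707,0.707)--cycle;
\node[below left] at (0,0) {$P$};
\node[above right] at (4.121,1.707) {$P'$};
\node[below right] at (2.414,0) {$Q$};
\node[above left] at (1.707,1.707) {$Q'$};
\node[above left] at (1.707,0.707) {$X$};
\node[below right] at (2.414,1) {$X'$};
\node[below] at (1,0) {$E$};
\node[above left] at (0.707,0.707) {$E$};
\node[above] at (3.121,1.707) {$E$};
\node[below right] at (3.414,1) {$E$};
\begin{scope}[shift={(5.2,-0.35)}]
\draw[dashed] (0,0) rectangle (2.414,2.414);
\draw (0.707,0.707) rectangle (1.707,1.707);
\draw (0.707,0.707)--(1.414,0)--(2.414,0)--(2.414,1)--(1.707,1.707);
\draw (2.414,0)--(1.707,0.707);
\draw (0.707,0.707)--(0,0)--(0,1)--(0.707,1.707)--(1.414,2.414)--(2.414,2.414)--(1.707,1.707);
\draw (0,2.414)--(0.707,1.707);
\node[below left] at (0,0) {$O$};
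\node[below right] at (2.414,0) {$U$};
\node[above left] at (0,2.414) {$V$};
\node[above right] at (2.414,2.414) {$O'$};
\node[above right] at (0.707,0.707) {$Z$};
\node[below left] at (1.707,1.707) {$Z'$};
\node[above left] at (1.707,0.707) {$D$};
\node[below right] at (0.707,1.707) {$Y$};
\node[below] at (1.414,0) {$E$};
\node[left] at (0,1) {$E$};
\node[right] at (2.414,1) {$E$};
\node[above] at (1.414,2.414) {$E$};
\end{scope}
\end{tikzpicture}
\caption{Subdivision of a rhomb and of a square. The dashed segments are diagonals of new squares.\label{fig:sub}}
\end{figure}

Consider an arrowed tiling, scaled to edge length $1+\sqrt2$. Its \df{subdivision} (see Figure \ref{fig:sub}) has edge length $1$. It has the same vertices as before, which we call \df{old}, and the following new ones:
\begin{itemize}
\item On each edge, the point $E$ at distance $1$ from the tail. We write $E_{PQ}$ for the point on the edge $PQ$.
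\item For each acute corner $P$ of a rhomb, the point $X=E_{PQ}+E_{PQ'}-P$.
\item In each square, the four points $D,Z,Y,Z'$ on the diagonals at distance $1$ from $U,O,V,O'$ respectively.
\end{itemize}
We call $E,D,X,Z,Y$ the \df{kinds} of the new vertices. The tiles of the subdivision, with their vertices in cyclic order, are
\[
\begin{array}{lll}
\text{(T1)} & P,\,E_{PQ},\,X,\,E_{PQ'} & \text{for each acute corner of a rhomb},\\
\text{(T2)} & Q,\,X,\,Q',\,X' & \text{for each rhomb},\\
\text{(T3)} & U,\,E_{UO},\,Z,\,D & \text{for each $O$-corner of a square},\\
\text{(T4)} & O,\,Z,\,Y,\,E_{OV} & \text{for each $O$-corner of a square},\\
\text{(T5)} & Y,\,Z,\,D,\,Z' & \text{for each square},\\
\text{(T6)} & H,\,W,\,E,\,W' & \text{for each edge, with head $H$}.
\end{array}
\]
In (T6), each of the two tiles at the edge contributes one of the points $W,W'$. A rhomb contributes the point $X$ of its corner at the tail. A square contributes $Z$ to its edge $UO$ and $Y$ to its edge $OV$.

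The tiles (T1)--(T4) are rhombs, and we have listed an acute vertex first. We say that (T1) and (T3) are of \df{kind I}, (T2) is of \df{kind II}, and (T4) is of \df{kind III}. The tiles (T5) and (T6) are squares. The subdivision becomes an arrowed tiling if we direct all edges downwards in the ordering
\[ \text{old}\;>\;Y\;>\;X,Z\;>\;E,D. \]
The squares (T5) and (T6) are then listed in the order $U,O,V,O'$.

The only property of an Ammann-Beenker tiling $\TT$ that we need is the following one, which holds by its construction through the substitution: there are arrowed tilings
\[ \TT=\TT_0,\ \TT_1,\ \TT_2,\ \ldots \]
such that $\TT_i$ is the subdivision of $\TT_{i+1}$ for all $i$. The kind of a vertex or rhomb of $\TT_i$ always refers to this subdivision.

\begin{lemma}\label{lem:stars}
The corners around the vertices of $\TT_i$ are, in cyclic order:
\[
\begin{array}{ll}
E,D: & \text{obtuse, obtuse, } V,\\
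X,Z: & O,\ \text{acute},\ O,\ \text{obtuse},\\
Y: & O,\ \text{acute},\ U,\ \text{acute},\ O.
\end{array}
\]
The old vertices are exactly those without an incoming edge. The tiles around an old vertex of $\TT_i$ depend on its kind as a vertex of $\TT_{i+1}$ as follows, where $\square$ denotes a square:
\[
\begin{array}{ll}
E,D: & \square,\kII,\square,\kII,\square,\\
X,Z: & \kIII,\kI,\kIII,\square,\kII,\square,\\
Y: & \kIII,\kI,\kI,\kI,\kI,\kIII,\square,\\
\text{old}: & \kI,\kI,\kI,\kI,\kI,\kI,\kI,\kI.
\end{array}
\]
\end{lemma}
\begin{proof}
The first two claims are read off from (T1)--(T6). Now consider a vertex of $\TT_{i+1}$. After subdividing, each incoming edge contributes a square at this vertex. An acute corner contributes a rhomb of kind I, a $U$-corner two rhombs of kind I, an obtuse corner a rhomb of kind II, an $O$-corner a rhomb of kind III, and a $V$-corner no further tile. Applying this to the first list gives the first three lines. An old vertex of $\TT_{i+1}$ has no incoming edge and thus only acute corners and $U$-corners, which gives the last line.
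\end{proof}

These tilings show that the bound in Theorem \ref{thm:labels} is sharp for $n=4$:

\begin{theor}\label{thm:two}
An Ammann-Beenker tiling has a frieze with exactly $k$ labels if and only if $k\ge3$.
\end{theor}
\begin{proof}
Theorem \ref{thm:labels} gives all $k\ge 3$. Assume that $f$ is a frieze with two labels and put $\chi:=f-1$. By Lemma \ref{lem:two}, $\chi$ has values in $\{0,1\}$ and sums to $1$ over each tile of $\TT_0$.

Let $G$ be a vertex of $\TT_3$. By Lemma \ref{lem:stars}, it is surrounded in $\TT_1$ by eight rhombs $G,H_i,R_i,H_{i+1}$ of kind I, where $i\in\ZZ/8\ZZ$. The third tile at $H_i$ is a square $S_i$ with $V$-corner $H_i$ and $O$-corners $R_{i-1},R_i$. We denote the values of $\chi$ at the nearby vertices of $\TT_0$ as follows:
\begin{itemize}
\item $h_i$ and $r_i$ at $H_i$ and $R_i$,
\item $e_i$, $p_i$, $p'_i$ at the points $E$ of the edges $GH_i$, $R_iH_i$, $R_{i-1}H_i$,
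\item $x_i$, $x'_i$ at the points $X$ of the corners $G$, $R_i$ of the $i$-th rhomb,
\item $y_i$ at the point $Y$ of $S_i$, and $z_i$, $z'_i$ at its points $Z$ for the corners $R_i$, $R_{i-1}$.
\end{itemize}
If $\chi(G)=1$, then $e_i=x_i=0$ for all $i$ by (T1), hence $h_i=1$ for all $i$ by (T6), and this contradicts (T2). So $\chi(G)=0$, and we get successively
\begin{align*}
\text{(T1)}\quad x_i &= 1-e_i-e_{i+1},\\
\text{(T6)}\quad h_i &= 1-e_i-x_{i-1}-x_i = e_{i-1}+e_i+e_{i+1}-1,\\
\text{(T2)}\quad x'_i &= 1-x_i-h_i-h_{i+1} = 2-e_{i-1}-e_i-e_{i+1}-e_{i+2},\\
\text{(T6)}\quad p_i &= 1-h_i-x'_i-y_i = e_{i+2}-y_i,\\
\text{(T6)}\quad p'_i &= 1-h_i-x'_{i-1}-y_i = e_{i-2}-y_i,\\
\text{(T1)}\quad r_i &= 1-x'_i-p_i-p'_{i+1} = e_i+e_{i+1}+y_i+y_{i+1}-1,\\
\text{(T4)}\quad z_i &= 1-r_i-y_i-p_i = 2-e_i-e_{i+1}-e_{i+2}-y_i-y_{i+1},\\
\text{(T4)}\quad z'_i &= 1-r_{i-1}-y_i-p'_i = 2-e_i-e_{i-1}-e_{i-2}-y_i-y_{i-1}.
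\end{align*}
Since $x_i,h_i\ge0$, consecutive ones in the cyclic sequence $(e_i)$ have distance $2$ or $3$. These distances add up to $8$, so they are $2,3,3$ or $2,2,2,2$.

In the first case no two ones have distance $4$, hence $p_i,p'_i\ge0$ forces $y_i=0$ for all $i$. But there is an $i$ with $e_i=e_{i+1}=0$, and then $r_i=-1$.

In the second case $z_i=-y_i-y_{i+1}$ whenever $e_i=1$, so again all $y_i$ vanish. For an $i$ with $e_i=0$ we obtain $z_i=z'_i=1$, which contradicts (T5).
\end{proof}

\section{Local friezes on Ammann-Beenker tilings}\label{sec:local}

\begin{defin}
A frieze $f$ on $\TT$ is \df{local} if there is a $\rho>0$ such that $f(v)=f(w)$ whenever the translated tilings $\TT-v$ and $\TT-w$ agree in the disc of radius $\rho$ around $0$. It is \df{symmetric} if, for some $\rho$, moreover $f(v)=f(w)$ whenever $\TT-v$ and $-(\TT-w)$ agree in this disc.
\end{defin}

\begin{propo}\label{prop:halfturn}
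An Ammann-Beenker tiling has no symmetric local frieze.
\end{propo}
\begin{proof}
Choose a rhomb of $\TT_i$. The subdivision commutes with rotations, and the part of $\TT_0$ inside this rhomb depends only on the rhomb: the squares crossing its boundary are cut along their diagonals $UV$, and the two halves are subdivided separately. Hence this part of $\TT_0$ is invariant under the rotation by $\pi$ around the centre of the rhomb. Applying (T2) $i$ times, we find a rhomb of $\TT_0$ with the same centre.

If $i$ is large compared to $\rho$, then a symmetric local frieze has equal labels at opposite vertices of this small rhomb. Equation \eqref{eq:diamond} then reads $a^2-b^2=\pm1$, which has no solution in positive integers.
\end{proof}

Thus a local rule has to break the symmetry of certain rhombs. We do this by a colouring.

\begin{lemma}\label{lem:colour}
For each $i$, the tiling $\TT_i$ with its arrows and kinds is determined locally by the tiling $\TT_0$ without arrows. Moreover, there is a local rule which colours the vertices of kinds $E,D,X,Z$ of $\TT_2$ black and white, such that the two obtuse vertices of each rhomb of $\TT_2$ have different colours.
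\end{lemma}
\begin{proof}
The arrows on a rhomb of $\TT_i$ are given by its shape. The arrows on a square are given by its $V$-corner, which by Lemma \ref{lem:stars} is its only vertex of degree $3$. The arrows determine the old vertices, and the squares (T6) are those whose $U$-corner is old. Prolonging their diagonals $UV$ beyond $V$ by one edge length, we obtain the edges of $\TT_{i+1}$. The first claim follows by induction.

At a vertex of $\TT_2$ of kind $E$ or $D$, exactly one edge comes from an old vertex. Colour the vertex white if this edge is horizontal or vertical, and black otherwise. For the two obtuse vertices of a rhomb of kind I, these edges are the sides of the rhomb at its old vertex. They form an angle of $\pi/4$, so the colours differ.

A vertex of kind $X$ or $Z$ is an obtuse vertex of only one rhomb. In a rhomb of kind III, give $Z$ the colour opposite to that of $E$. In a rhomb of kind II, colour the lexicographically smaller obtuse vertex white and the other one black.
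\end{proof}

The idea for the next theorem is to use very small labels near the new vertices of $\TT_1$. Then the remaining equations split into one small system for each old vertex of $\TT_1$, and only six different systems occur.

\begin{theor}\label{thm:local}
Every Ammann-Beenker tiling has a local frieze with labels in $\{1,2,3,4,5,12\}$.
\end{theor}
\begin{proof}
We express everything in terms of $\TT_1$. A labelling of the vertices of $\TT_0$ consists of a number $b(v)$ for each vertex $v$ of $\TT_1$, a number $e$ for each edge, a number $x$ for each acute corner, and numbers $d,z,y,z'$ for each square of $\TT_1$. These are the labels of the old vertices and of the points $E,X,D,Z,Y,Z'$. By (T1)--(T6), the labelling is a frieze if and only if
\begin{align}
b(P)\,x-e_{PQ}\,e_{PQ'}&=\pm1, \tag{F1}\\
b(Q)\,b(Q')-x\,x'&=\pm1, \tag{F2}\\
b(U)\,z-e_{UO}\,d&=\pm1, \tag{F3}\\
b(O)\,y-z\,e_{OV}&=\pm1, \tag{F4}\\
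y\,d-z\,z'&=\pm1, \tag{F5}\\
b(H)\,e-w\,w'&=\pm1 \tag{F6}
\end{align}
hold for all corners, tiles, and edges of $\TT_1$. Here $w,w'$ are the labels of the points $W,W'$ in (T6).

For the rest of the proof, vertices, edges, tiles, and kinds are those of $\TT_1$ unless stated otherwise. We first choose the following values:
\begin{enumerate}
\item[(a)] $b=1$ at the vertices of kinds $E,D$, and $b=2$ at the vertices of kinds $X,Z,Y$.
\item[(b)] $x=1$ for each acute corner at a vertex of kind $X,Z,Y$.
\item[(c)] $y=2$ in each square. For each of its two $O$-corners, $e_{OV}=3$ if the corresponding $z$ is $1$, and $e_{OV}=1$ otherwise.
\item[(d)] $z=z'=3$, $d=5$, and $e_{UO}=e_{UO'}=1$ in each square whose $U$-corner is of kind $Y$.
\end{enumerate}
Rule (c) is unambiguous because the other tile at an edge $OV$ is a rhomb (Lemma \ref{lem:stars}). Every edge whose tail is not old occurs in (c) or (d), and every square not covered by (d) has an old $U$-corner.

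Hence the remaining values belong to the old vertices $v$: we need $b(v)$, the numbers $e$ of the edges at $v$, the numbers $x$ of the acute corners at $v$, and the numbers $z,d,z'$ of the squares at $v$. They are given in the next table, according to the kind and the colour of $v$ as a vertex of $\TT_2$. Each line lists the edges and tiles around $v$ counterclockwise, as in Lemma \ref{lem:stars}, and is read cyclically. An edge is represented by its number $e$, a rhomb by its kind with index $x$, and a square by $[z,d,z']$, where $z$ belongs to the preceding edge and $z'$ to the following one.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
v \text{ in } \TT_2 & b(v) & \text{edges and tiles around } v\\
\hline
E,D \text{ white} & 1 & 1\ \ [1,2,3]\ \ 2\ \ \kII_1\ \ 1\ \ [3,4,3]\ \ 1\ \ \kII_1\ \ 2\ \ [3,2,1]\\
E,D \text{ black} & 5 & 4\ \ [3,4,3]\ \ 4\ \ \kII_3\ \ 4\ \ [3,4,3]\ \ 4\ \ \kII_3\ \ 4\ \ [3,4,3]\\
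X,Z \text{ white} & 2 & 1\ \ \kIII_1\ \ 1\ \ \kI_2\ \ 3\ \ \kIII_1\ \ 1\ \ [3,5,3]\ \ 1\ \ \kII_1\ \ 1\ \ [3,5,3]\\
X,Z \text{ black} & 1 & 2\ \ \kIII_1\ \ 1\ \ \kI_2\ \ 1\ \ \kIII_1\ \ 2\ \ [3,1,1]\ \ 2\ \ \kII_3\ \ 2\ \ [1,1,3]\\
Y & 5 & 2\ \ \kIII_1\ \ 3\ \ \kI_2\ \ 3\ \ \kI_2\ \ 3\ \ \kI_2\ \ 3\ \ \kI_2\ \ 3\ \ \kIII_1\ \ 2\ \ [5,12,5]\\
\text{old} & 5 & 3\ \ \kI_2\quad \text{(eight times)}
\end{array}
\]
By Lemma \ref{lem:colour}, this labelling is local. We now verify the equations.

\smallskip
\noindent\emph{Equations at an old vertex $v$.}
If an edge at $v$ lies between two rhombs, then its head has two obtuse corners, so $b(H)=1$. If it lies on a square, then its head is an $O$-corner, so $b(H)=2$. Thus (F6) for the edges at $v$, (F1) for the corners at $v$, and (F3), (F5) for the squares at $v$ amount to the following conditions on a line of the table:
\[
\begin{array}{ll}
e-ww'=\pm1 & \text{for an edge between two rhombs},\\
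2e-ww'=\pm1 & \text{for any other edge},\\
b(v)\,x-ee'=\pm1 & \text{for a rhomb},\\
b(v)\,z-ed,\ \ 2d-zz',\ \ b(v)\,z'-e'd\ \in\{\pm1\} & \text{for a square}.
\end{array}
\]
Here $w,w'$ are the numbers $x$, $z$ or $z'$ next to the edge, and $e,e'$ are the edges before and after the tile. Omitting repetitions within each entry, the differences which occur are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
 & \text{edges} & \text{rhombs} & \text{squares}\\
\hline
E,D \text{ white} & 2-1,\ 4-3,\ 2-3 & 1-2 & 1-2,\ 4-3,\ 3-4,\ 8-9\\
E,D \text{ black} & 8-9 & 15-16 & 15-16,\ 8-9\\
X,Z \text{ white} & 2-3,\ 1-2,\ 3-2 & 2-1,\ 4-3,\ 2-3 & 6-5,\ 10-9\\
X,Z \text{ black} & 4-3,\ 1-2 & 1-2,\ 2-1,\ 3-4 & 3-2,\ 2-3,\ 1-2\\
Y & 4-5,\ 3-2,\ 3-4 & 5-6,\ 10-9 & 25-24,\ 24-25\\
\text{old} & 3-4 & 10-9 &
\end{array}
\]
and all of them are $\pm1$.

\smallskip
\noindent\emph{The other squares and edges.}
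For a square as in (d), Equation (F3) reads $6-5=1$ and (F5) reads $10-9=1$. Its edges $UO$ are shared with rhombs which have $x=1$ at the tail, so (F6) reads $2-3=-1$. Likewise, an edge $OV$ of any square is shared with a rhomb which has $x=1$ at the tail. Since $b(V)=1$ and $y=2$, Equation (F6) reads $e_{OV}-2=\pm1$ and holds by (c).

\smallskip
\noindent\emph{Equation \textup{(F4)}.}
We always have $b(O)\,y=4$ and $z\in\{1,3,5\}$, thus $z\,e_{OV}\in\{3,5\}$ by (c).

\smallskip
\noindent\emph{Equation \textup{(F2)}.}
A rhomb of kind I has $b=1$ at both obtuse vertices, $x=2$ at its old vertex, and $x=1$ at the opposite one; this gives $1-2$. A rhomb of kind III has $b=2$ and $b=1$ at its obtuse vertices and $x=x'=1$; this gives $2-1$. A rhomb of kind II has $b=2$ at both obtuse vertices. Its acute vertices are the obtuse vertices of a rhomb of $\TT_2$ and therefore have different colours. Hence $\{x,x'\}=\{1,3\}$, and we get $4-3$.

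\smallskip
\noindent\emph{Equation \textup{(F1)} at a vertex of kind $X$, $Z$, or $Y$.}
Here $b(P)\,x=2$, and both edges of the corner have $e\in\{1,3\}$. It suffices to show that one of them has $e=1$.

At a vertex of kind $Y$ or $Z$, one of the two edges lies on a square as in (d), and all four edges of such a square have $e=1$. At a vertex of kind $X$, the two edges are edges $OV$ of the two squares at this vertex. The corresponding edges $UO$ are sides of a rhomb of kind II, and their tails are the two acute vertices of this rhomb. One of these is white. In both white lines of the table, every $z$ belonging to an edge of a rhomb of kind II is equal to $3$. So $e_{OV}=1$ in this square by (c), which completes the proof.
\end{proof}

\begin{thebibliography}{AGS92}

\bibitem[AGS92]{AGS92}
R.~Ammann, B.~Gr\"unbaum, and G.~C.~Shephard, \emph{Aperiodic tiles}, Discrete Comput. Geom. \textbf{8} (1992), 1--25.

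\bibitem[Bee82]{Bee82}
F.~P.~M.~Beenker, \emph{Algebraic theory of non-periodic tilings of the plane by two simple building blocks: a square and a rhombus}, TH-Report 82-WSK-04, Eindhoven University of Technology, 1982.

\bibitem[BG13]{BG13}
M.~Baake and U.~Grimm, \emph{Aperiodic order. Vol.~1: A mathematical invitation}, Encyclopedia of Mathematics and its Applications, vol.~149, Cambridge University Press, 2013.

\bibitem[CC73]{CC73}
J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

\bibitem[Cox71]{Cox71}
H.~S.~M.~Coxeter, \emph{Frieze patterns}, Acta Arith. \textbf{18} (1971), 297--310.

\bibitem[dB81]{dB81}
N.~G.~de~Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the plane. I, II}, Indag. Math. \textbf{43} (1981), 39--52 and 53--66.

\bibitem[FM26]{FM26}
D.~Frettl\"oh and J.~Maz\'a\v{c}, \emph{Frieze patterns and aperiodic tilings of the plane}, arXiv:2607.21348 (2026).

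\bibitem[GL92]{GL92}
C.~Godr\`eche and F.~Lan\c{c}on, \emph{A simple example of a non-Pisot tiling with five-fold symmetry}, J. Phys. I France \textbf{2} (1992), 207--220.

\end{thebibliography}

\end{document}
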